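# Torus knots and $\mathcal W_r$ characters by counting fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanade proved that the $\mathfrak{sl}_r$ invariants of the torus knot $T(p,p')$, coloured by symmetric powers, converge to characters of the minimal model $\mathcal W_r(p,p')$. We give a one-page proof from the definition of the invariant. It uses neither the Rosso–Jones formula nor plethysm coefficients. We write the quantum trace as an ordinary trace against a diagonal operator, and then count the tensors fixed by a cyclic shift. Each fixed tensor contributes one term of the character. In a separate section we prove the tail statements that Kanade expected and his conjecture for $p<r$.

## 1. The theorem

Fix $r\ge2$ and coprime positive integers $p,p'$. For $k\in\mathbb R^r$, let $\bar k$ be its orthogonal projection to the hyperplane $\sum k_i=0$. The weights of $\mathfrak{sl}_r$ are the $\bar k$ with $k\in\mathbb Z^r$. The root lattice $Q=Q_r$ consists of the integer vectors with sum $0$. Put $\Lambda_1=\overline{(1,0,\dots,0)}$, and let $\rho$ be the Weyl vector, $\rho_i=\frac{r+1}2-i$. Sums over $w$ run over the symmetric group $\mathfrak S_r$, with sign $\varepsilon(w)$. We write $\mathbb N=\{0,1,2,\dots\}$.

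Define
$$
E(\alpha,w)=\tfrac{pp'}2|\alpha|^2-p'(\alpha,\rho)+p(\alpha,w\rho)+(\rho,\rho-w\rho),
$$
$$
S_r(\alpha)=\sum_w\varepsilon(w)\,q^{E(\alpha,w)},\qquad D_r=\prod_{1\le i<l\le r}(1-q^{l-i}),
$$
$$
\overline\chi^{\,r,p,p';\mu}=\frac1{(q;q)_\infty^{r-1}}\sum_{\alpha\in\mu+Q}S_r(\alpha).
$$
The last series is the shifted character $\overline\chi^{\,r,p,p';\mu}_{0,0}$ of [K1]. For $\mu=0$ and $r\le p,p'$ it is the normalized character of $\mathcal W_r(p,p')$; see [FW].

Let $J(V)$ be the unnormalized Reshetikhin–Turaev invariant of $T(p,p')$, with writhe $pp'$ and colour $V$. Put $J_n=J(L(n\Lambda_1))$, where $L(n\Lambda_1)$ corresponds to $\mathrm{Sym}^n\mathbb C^r$.

**Theorem 1** (Kanade [K1, Theorems 5.1 and 6.1]). *For all $r\ge2$, all coprime $p,p'\ge1$ and all $n\ge0$,*
$$
D_r\,J_n=\sum_{k\in\mathbb N^r,\ k_1+\dots+k_r=n}S_r(\bar k). \tag{1}
$$
*For each $0\le j<r$ we have, in $\mathbb Z((q^{1/2r}))$,*
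$$
\lim_{m\to\infty}J_{j+mr}=\frac{(q;q)_\infty^{r-1}}{D_r}\;\overline\chi^{\,r,p,p';\,j\Lambda_1}. \tag{2}
$$

### Previous work

Rosso and Jones [RJ], extending an argument of Jones [J], expressed $J(V)$ as a sum over irreducible modules. Its coefficients are plethysm coefficients: the multiplicities of irreducibles in an Adams operation applied to $V$. Morton [M] evaluated the sum for $\mathfrak{sl}_2$. Garoufalidis and Vuong [GV] gave a general formula for the coefficients and proved stability in rank two.

Kanade [K1] proved Theorem 1 by extending Morton's calculation. In [K2] he applied the same method to other Lie algebras and colours, where the limit theorem depends on a conjecture about weight multiplicities. This route is the simplest previous proof of Theorem 1 that I know.

Sums over weights like (1) also arise from the knot operators of Chern–Simons theory [LLR]. Stevan [S] relates them to Adams operations through Weyl's character formula.

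### What is new

The new step is the trace identity (6), which moves the computation from multiplicity spaces to weight spaces. Weight spaces have an explicit basis that the cyclic shift permutes, so the traces can be read off.

| Known proof ([RJ], then [K1]) | This proof |
|---|---|
| Reduce traces on multiplicity spaces to $q=1$. | Use the same idea of [J, RJ] on weight spaces. |
| Identify these traces with plethysm coefficients. | Observe that only constant tensors are fixed. |
| Extend the twist and the coefficients over all Weyl chambers and walls, solve for the coefficients, and resum. | Substitute into Weyl's formula, in the single line (5). |
| Change variables repeatedly to reach the character. | Nothing is needed, since the terms already agree. |

Section 3 is the complete proof of Theorem 1. Section 4 proves further statements that [K1] left open, and is not needed for Theorem 1.

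## 2. Standard background

We use the basic properties of the Reshetikhin–Turaev construction [RT, Ka, T], in the conventions of [K1]. None of them concerns torus knots. Put $q=e^h$. A *module* is a $U_h(\mathfrak{sl}_r)$-module that is free of finite rank over $\mathbb C[[h]]$.

* **(A)** Every module is a direct sum of highest weight modules $L(\lambda)$. Each $L(\lambda)$ has a weight basis, with the same multiset of weights $\operatorname{wt}L(\lambda)$ as the classical irreducible module. Weights add in tensor products. Module maps $L(\lambda)\to L(\lambda')$ are scalars if $\lambda=\lambda'$ and zero otherwise.

* **(B)** The modules form a ribbon category whose braiding is the flip modulo $h$. The eigenvalue of the twist $\theta$ on $L(\lambda)$ and the quantum dimension of $L(\lambda)$ are
$$
\theta_\lambda=q^{(|\lambda+\rho|^2-|\rho|^2)/2},\qquad d_\lambda=\sum_{\mu\in\operatorname{wt}L(\lambda)}q^{-(\rho,\mu)}.
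$$

* **(C)** A framed braid on $b$ strands acts on $V^{\otimes b}$ by a module map. The invariant of its closure is the quantum trace $\operatorname{tr}_q$ of that map. The framed full twist acts as $\theta$.

We also use Weyl's character formula and the Vandermonde identity:
$$
\sum_{\mu\in\operatorname{wt}L(\lambda)}\ \sum_w\varepsilon(w)\,x^{\mu+w\rho}=\sum_w\varepsilon(w)\,x^{w(\lambda+\rho)}, \tag{3}
$$
$$
\sum_w\varepsilon(w)\,q^{(\rho-w\rho,\,y)}=\prod_{i<l}(1-q^{y_i-y_l}). \tag{4}
$$
At $y=\rho$, the product in (4) is $D_r$.

## 3. Proof of Theorem 1

Let $V$ be any module, $U=V^{\otimes p'}$ and $t=p/p'$. Let $\theta^t$ act by $\theta_\lambda^t$ on each summand $L(\lambda)$ of $U$. By (A), it commutes with all module endomorphisms of $U$.

**Step 1. Replace the quantum trace by an ordinary trace.** Put
$$
G_t(y)=q^{\frac t2(|y|^2-|\rho|^2)+(\rho,\rho-y)},\qquad \phi(\mu)=\sum_w\varepsilon(w)\,G_t(\mu+w\rho).
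$$
Expanding the square gives $G_t(p'\alpha+w\rho)=q^{E(\alpha,w)}$, so $\phi(p'\alpha)=S_r(\alpha)$.

Let $\Phi$ be the linear operator that multiplies vectors of weight $\mu$ by $\phi(\mu)$. Then
$$
\operatorname{tr}\big(\Phi\,|\,L(\lambda)\big)=\theta_\lambda^t\sum_w\varepsilon(w)\,q^{(\rho,\rho-w(\lambda+\rho))}=\theta_\lambda^t\,d_\lambda\,D_r. \tag{5}
$$
The first equality is (3) with each $x^y$ replaced by $G_t(y)$. The second is (3) with each $x^y$ replaced by $q^{(\rho,\rho-y)}$.

The diagonal blocks of a module endomorphism $g$ of $U=\bigoplus_i L(\lambda_i)$ are scalars, and $\Phi$ preserves each summand. Summing (5) over the blocks, weighted by these scalars, gives
$$
D_r\operatorname{tr}_q(\theta^tg)=\operatorname{tr}(\Phi g)=\sum_\mu\phi(\mu)\operatorname{tr}(g\,|\,U_\mu), \tag{6}
$$
where $U_\mu$ is the space of weight $\mu$.

**Step 2. Count fixed tensors.** Let $\beta$ be the braid $\sigma_1\cdots\sigma_{p'-1}$, with one positive curl on the strand that crosses all the others. Then $\beta^{p'}$ is the framed full twist. The closure of $\beta^p$ is $T(p,p')$, with writhe $p(p'-1)+p=pp'$. By (C), the endomorphism $g=\theta^{-t}\beta^p$ of $U$ therefore satisfies
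$$
J(V)=\operatorname{tr}_q(\theta^tg),\qquad g^{p'}=1.
$$
The eigenvalues of $g$ are thus complex roots of unity. Hence the power series $\operatorname{tr}(g\,|\,U_\mu)\in\mathbb C[[h]]$ is constant, and we may compute it at $h=0$.

At $h=0$, by (B), $g$ shifts the $p'$ tensor factors cyclically by $p$ places. Choose a weight basis $(v_a)$ of $V$. The shift permutes the basis tensors $v_{a_1}\otimes\dots\otimes v_{a_{p'}}$, so its trace on $U_\mu$ counts the fixed ones of weight $\mu$. Since $\gcd(p,p')=1$, the fixed ones are exactly the tensors $v_a^{\otimes p'}$, of weight $p'\operatorname{wt}(v_a)$. So (6) becomes
$$
D_r\,J(V)=\sum_{\alpha\in\operatorname{wt}V}\phi(p'\alpha)=\sum_{\alpha\in\operatorname{wt}V}S_r(\alpha). \tag{7}
$$
Since the series $e^{ah}$, $a\in\mathbb Q$, are linearly independent, this is also an identity in the formal variable $q$.

**Step 3. Take symmetric powers.** The monomials of degree $n$ form a weight basis of $\mathrm{Sym}^n\mathbb C^r$, and the monomial with exponent vector $k$ has weight $\bar k$. Thus (7) gives (1).

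For $n\equiv j\pmod r$, these weights are the $\alpha\in j\Lambda_1+Q$ with all $\alpha_i\ge-n/r$, each occurring once. They exhaust $j\Lambda_1+Q$ as $n\to\infty$. Since $E(\alpha,w)\to\infty$ as $|\alpha|\to\infty$, (2) follows. ∎

**Remarks.**

1. A reader who takes the Rosso–Jones formula as given, as [K1] does, can omit (6) and Step 2. That formula says that $J(V)$ is the image of $\sum_{\alpha\in\operatorname{wt}V}x^{p'\alpha}$ under the linear map $\operatorname{ch}L(\lambda)\mapsto\theta_\lambda^td_\lambda$. By (5), this map is the restriction of $x^\mu\mapsto\phi(\mu)/D_r$, which gives (7). Our use of (3) is related to the classical Brauer–Klimyk rule.

2. Equation (1) is the form of the finite formula reached in the proof of [K1, Theorem 6.1]. For the form printed in [K1, Theorem 5.1], exchange $p$ and $p'$, which does not change the framed knot. Then replace $(\alpha,w)$ by $(w_0\alpha,w_0w)$, where $w_0$ reverses the coordinates. The result is
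$$
J_n=\frac{q^{-\frac{p'}{2p}|\rho|^2}}{\sum_w\varepsilon(w)q^{(w\rho,\rho)}}\sum_{\alpha\in\operatorname{wt}L(n\Lambda_1)}\sum_w\varepsilon(w)\,q^{\frac{p'}{2p}|p\alpha+w\rho|^2+(p\alpha+w\rho,\rho)}.
$$

3. For $r=2$ and $(p,p')=(2,3)$, equation (1) gives $(1-q)J_1=(q-1)+(q^2-q^5)$. Hence $J_1=-1+q^2+q^3+q^4$, the framed unnormalized Jones polynomial of the trefoil.

## 4. Tails and the case $p<r$

Let $\widehat J_n$ be $J_n$ divided by its term of lowest degree. Following [K1, Definition 6.3], a series $f$ is the *$0$-tail* of a sequence of these polynomials if $\widehat J_n\equiv f\pmod{q^{n+1}}$ for every $n$ in the sequence. Put $D_0=D_1=1$.

**Theorem 2.** *Let $2\le p<p'$ be coprime.*

*(a) If $r\le p$ and $r\mid n$, then*
$$
\widehat J_n=J_n\equiv\frac{(q;q)_\infty^{r-1}}{D_r}\,\overline\chi^{\,r,p,p';0}\pmod{q^{(n+1)(n+2)/2}}.
$$

*(b) If $p\le r$, then for every $n\ge0$,*
$$
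\widehat J_n\equiv\frac{D_{r-p}}{D_r}\,(q;q)_\infty^{p-1}\,\overline\chi^{\,p,p,p';0}\pmod{q^{n+1}}.
$$

Part (a), and part (b) for $p=r$, give the $0$-tails expected in [K1, Remark 6.4]. Part (b) for $p<r$ proves [K1, Conjecture 6.6]. The case $r=2$ can be read from Morton's formula, and the case $(r,p)=(3,2)$ from [GV] or [K1]. I know of no earlier proof in general rank.

Both parts rest on one estimate.

**Lemma 3.** *Suppose $r\le p,p'$. Let $\alpha\in Q$ and $u=r\alpha+w\rho-\rho$. Then $E(\alpha,w)$ is an integer, and for every $i$,*
$$
E(\alpha,w)\ge\tfrac12|u_i|\,(|u_i|+1)\ge|u_i|.
$$
*Moreover, $E(\alpha,w)=0$ exactly when $(\alpha,w)=(0,1)$.*

*Proof.* The lattice $Q$ is even, contains $\rho-w\rho$, and pairs integrally with every $w\rho$. This gives integrality. Writing $p=r+a$ and $p'=r+b$, we have
$$
E(\alpha,w)=\tfrac12|u|^2+a\Big[\tfrac r2|\alpha|^2+(\alpha,w\rho)\Big]+b\Big[\tfrac r2|\alpha|^2-(\alpha,\rho)\Big]+\tfrac{ab}2|\alpha|^2.
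$$
Both brackets are nonnegative, because $|\rho_l|<r/2$ and $|\alpha_l|\le\alpha_l^2$ for all $l$. Since $u$ is an integer vector with sum $0$, we have $\sum_{l\ne i}u_l^2\ge|u_i|$. This proves the inequality.

The coordinates of $w\rho-\rho$ have absolute value at most $r-1$. So $u=0$ forces $\alpha=0$, and then $w=1$. Conversely, $E(0,1)=0$. ∎

*Proof of Theorem 2(a).* Since $r\mid n$, the weights in (1) lie in $Q$ and include $0$. Lemma 3 gives $J_n\in1+q\mathbb Z[[q]]$, so $\widehat J_n=J_n$.

Any $\alpha\in Q$ missing from (1) has a coordinate $\alpha_i\le-n/r-1$. Then $u_i\le-(n+1)$ for every $w$, so $E(\alpha,w)\ge(n+1)(n+2)/2$. ∎

*Proof of Theorem 2(b).* Write $A(y)=\sum_w\varepsilon(w)x^{wy}=\det(x_i^{y_l})_{i,l\le r}$, and let $h_n$ be the complete symmetric polynomial. Let $\mathcal G$ be the linear map $x^y\mapsto G_{p'/p}(\bar y)$. With $p$ and $p'$ exchanged, (1) says
$$
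D_rJ_n=\mathcal G\big(A(\rho)\,h_n(x_1^p,\dots,x_r^p)\big).
$$

We first expand the argument of $\mathcal G$ in alternants. This expansion is a case of Littlewood's classical plethysm rule, and we include its proof. The argument is the coefficient of $z^n$ in
$$
\det\Big(\frac{x_i^{\rho_l}}{1-zx_i^p}\Big)_{i,l\le r}.
$$
For $l=r,r-1,\dots,p+1$ in turn, subtract $z$ times column $l-p$ from column $l$. Since $\rho_{l-p}=\rho_l+p$, column $l$ becomes $(x_i^{\rho_l})_i$. The coefficient of $z^n$ is therefore
$$
\sum_{k\in\mathbb N^p,\ k_1+\dots+k_p=n}A\big(\rho+(pk_1,\dots,pk_p,0,\dots,0)\big).
$$

For $l\le p$, the numbers $\rho_l+pk_l$ with $k_l\ge0$ are exactly the elements of $\rho_l+p\mathbb Z$ that are at least $\rho_p$. Rotate the first $p$ columns by $n$ places, so that the exponent in column $i$ has the form $\rho_i+n-p\alpha_i$ with $\alpha_i\in\mathbb Z$. This multiplies each determinant by $(-1)^{n(p-1)}$. The condition $\sum k_l=n$ becomes $\alpha\in Q_p$. The lower bound on the exponents becomes
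$$
N(\alpha):=\max_{i\le p}\,(p\alpha_i+i-p)\le n.
$$
Hence
$$
D_rJ_n=(-1)^{n(p-1)}\sum_{\alpha\in Q_p,\ N(\alpha)\le n}\mathcal G\big(A(\rho+\lambda)\big),
$$
where $\lambda=(n-p\alpha_1,\dots,n-p\alpha_p,0,\dots,0)$.

Next we evaluate each term. By (4),
$$
\mathcal G\big(A(\rho+\lambda)\big)=q^{\frac{p'}{2p}|\bar\lambda|^2+\frac{p'-p}p(\lambda,\rho)}\prod_{i<l\le r}(1-q^{\lambda_i-\lambda_l+l-i}). \tag{8}
$$
Let $\rho'$ be the Weyl vector of $\mathfrak{sl}_p$. Then
$$
|\bar\lambda|^2=\frac{p(r-p)n^2}r+p^2|\alpha|^2,\qquad(\lambda,\rho)=\frac{p(r-p)n}2-p(\alpha,\rho').
$$
Also, (4) for $\mathfrak{sl}_p$ at $y=\rho'-p\alpha$ gives
$$
S_p(\alpha)=q^{\frac{pp'}2|\alpha|^2-(p'-p)(\alpha,\rho')}\prod_{i<l\le p}(1-q^{l-i-p\alpha_i+p\alpha_l}).
$$
Split the product in (8) into the ranges $l\le p$, $i>p$ and $i\le p<l$. With $c_n=\frac{(r-p)n}2\big(\frac{p'n}r+p'-p\big)$, we obtain the exact formula
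$$
(-1)^{n(p-1)}q^{-c_n}J_n=\frac{D_{r-p}}{D_r}\sum_{\alpha\in Q_p,\ N(\alpha)\le n}S_p(\alpha)\prod_{i\le p<l\le r}(1-q^{n-p\alpha_i+l-i}). \tag{9}
$$

Finally, apply Lemma 3 to $\mathfrak{sl}_p$. There $u_i\ge p\alpha_i+\rho'_p-\rho'_i=p\alpha_i+i-p$, so every exponent in $S_p(\alpha)$ is at least $N(\alpha)$. In the product in (9), every exponent $n-p\alpha_i+l-i$ is at least $n+1-N(\alpha)\ge1$.

Modulo $q^{n+1}$ we may therefore replace that product by $1$, and then drop the condition $N(\alpha)\le n$. The right side of (9) becomes
$$
\frac{D_{r-p}}{D_r}\sum_{\alpha\in Q_p}S_p(\alpha)=\frac{D_{r-p}}{D_r}\,(q;q)_\infty^{p-1}\,\overline\chi^{\,p,p,p';0}.
$$
This series lies in $1+q\mathbb Z[[q]]$ by Lemma 3. So the left side of (9) is $\widehat J_n$, and (b) follows. ∎
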